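\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The cubic form and the monodromy of Lagrangian fibrations]
{The Donagi--Markman cubic and the monodromy of Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

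\begin{document}

\begin{abstract}
We give a short proof of Varvak's theorem that a Lagrangian fibration of maximal
variation on a compact hyperk\"ahler manifold has irreducible monodromy over \(\C\).
A reducible variation would be the sum of two isotropic subvariations, and such a
splitting forces the Donagi--Markman cubic to vanish. The proof uses neither the
singular fibers nor any property of the base other than projectivity. We also
reprove the structure theorems of Kim--Laza--Martin and Varvak for isotrivial
fibrations, again without examining the singular fibers.
\end{abstract}

\maketitle

\section{Introduction}

Hyperk\"ahler manifolds are one of the three kinds of factor in the
Beauville--Bogomolov decomposition, and fibering them in Abelian varieties is among
the most effective ways to study them. We refer to \cite{HM22} for a survey.

\begin{definition}
A \textbf{hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold
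\(X\), of dimension \(2n>0\), whose holomorphic 2-forms are the multiples of a
symplectic form \(\sigma\). A \textbf{Lagrangian fibration} of \(X\) is a
holomorphic surjection \(f: X \to B\) onto a normal analytic variety, with connected
\(n\)-dimensional fibers on which \(\sigma\) vanishes.
\end{definition}

The base of such a fibration is projective and its smooth fibers are Abelian
varieties \cite{Mat99,GL14,HM22}. Over the set \(B^\circ\) of smooth points of \(B\)
which are regular values of \(f\), the groups \(H^1(X_b,\Q)\) form a weight one
variation of Hodge structures \(V_\Q\). One calls \(f\) \textbf{isotrivial} when the
period map of \(V_\Q\) is constant, and \textbf{of maximal variation} when it is
generically immersive. Bakker \cite{Bak25}, building on van Geemen and Voisin
\cite{vGV16}, shows that there is no third possibility.

Voisin \cite{Voi18} observes that \(V_\R\) is irreducible as a real variation of
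Hodge structures; see also Amerik and Verbitsky \cite[\S 5.2]{AV21}, who argue with
rational variations. An irreducible real variation can still split over \(\C\). The
main theorem of Varvak \cite[Theorem 1.3]{Var25} says that \(V_\R\) does not, when
\(f\) is of maximal variation. We give a new proof.

\begin{theorem}[=Theorem \ref{main}] \label{intro-main}
Let \(f: X \to B\) be a Lagrangian fibration of a hyperk\"ahler manifold. If \(f\) is
not isotrivial, and in particular if \(f\) is of maximal variation, then \(V_\C\) is
an irreducible representation of \(\pi_1(B^\circ)\).
\end{theorem}

We know of two earlier proofs. Both turn a splitting of \(V_\C\) into a splitting of
the tangent bundle of \(B^\circ\), extend it across the discriminant, and contradict
the global geometry of \(B\). The extension step uses Matsushita's theorem on higher
direct images, expressed through Deligne's canonical extension as in
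\cite[\S 2]{BS23}. Varvak then excludes quaternionic splittings by means of the
cohomology of \(B\), and complex ones by means of Harder--Narasimhan filtrations and
the algebraicity theorem of Bogomolov and McQuillan for foliations. Fu, Wang, and
Zheng \cite[proof of Proposition 2.4]{FWZ26} conclude much faster when \(B=\PP^n\),
since \(T_{\PP^n}\) has only scalar endomorphisms. To cover an arbitrary base, their
argument needs the recent theorem that \(B\simeq\PP^n\); see \cite{OA26}, and
\cite[\S 1]{FWZ26} for the contributions of Liu and Xu.

Our contradiction is instead a piece of linear algebra at a point of \(B^\circ\).
The polarization \(q\) is the only flat alternating form up to scale, so both
summands of a nontrivial splitting \(V_\C=U_1\oplus U_2\) are isotropic. The derivative of
the period map is a symmetric trilinear form on \(V^{1,0}\), and isotropy makes it
vanish whenever two of its arguments lie in the same summand. There are three
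arguments and only two summands, so it vanishes identically.

Beyond the basic facts above, the proof quotes three classical results: Deligne's
decomposition of a polarized variation, the global invariant cycle theorem, and the
Fujiki relation. It does not use Bakker's dichotomy.

For completeness we also treat isotrivial fibrations. Part (a) below is due to Kim,
Laza, and Martin \cite[Theorem 1.3]{KLM25}, and part (b) to Varvak
\cite[Theorem 1.5]{Var25}.

\begin{theorem}[=Theorem \ref{isotrivial}]
Let \(f: X\to B\) be an isotrivial Lagrangian fibration of a hyperk\"ahler manifold.
\begin{itemize}
\item[(a)] The smooth fibers of \(f\) are isogenous to \(E^n\) for some elliptic
curve \(E\).
\item[(b)] Over the field \(K=\End(E)\otimes\Q\), the local system \(V_K\) is a sum
\(U_1\oplus U_2\) of two absolutely irreducible local systems of rank \(n\). These
are isomorphic exactly when they are defined over \(\Q\).
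\end{itemize}
\end{theorem}

The earlier proofs find \(E\) in codimension one, from a ramification divisor in
\cite{KLM25} and from a local monodromy operator in \cite{Var25}. We use a parity
argument instead.

\subsection*{Acknowledgements}
The preparatory results in Sections \ref{sec-splittings} and \ref{sec-cubic} are
known. The use of Deligne's decomposition in this setting follows Bakker
\cite{Bak25}, and it is also the first step of both earlier proofs. Testing a
splitting against the flat sections of \(\bigwedge^2V\) is Voisin's idea
\cite{Voi18}. The cubic is due to Donagi and Markman \cite{DM96}. The identity
behind its symmetry already enters \cite{Var25}, through \cite[\S 3]{BS23}, where it
serves to show that subvariations define foliations. Our contribution to Theorem
\ref{intro-main} is the observation that this symmetry excludes the splitting
directly.

\subsection*{Notation and conventions}
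The following notation is fixed from now on.
\begin{itemize}
\item \(f: X\to B\) is a Lagrangian fibration of a hyperk\"ahler \(2n\)-fold, and
\(X^\circ=f^{-1}(B^\circ)\). We do not assume that \(X\) is projective.
\item \(V_K=R^1f_*K_{X^\circ}\) for a subfield \(K\subseteq\C\).
\item \((\cV,\nabla)\) is the flat holomorphic bundle \(V_\C\otimes\cO_{B^\circ}\),
and \(F^1\cV\) is its Hodge subbundle, with fibers \(H^{1,0}(X_b)\). Thus \(f\) is
isotrivial if and only if \(\nabla\) preserves \(F^1\cV\).
\item For a local subsystem \(U\subseteq V_\C\) we put \(\cU=U\otimes\cO_{B^\circ}\)
and \(F^1\cU=\cU\cap F^1\cV\).
\item \(\omega\) is a K\"ahler class on \(X\), and
\(q(v,w)=\int_{X_b}v\wedge w\wedge\omega^{n-1}\) is the resulting polarization of
\(V_\R\). We extend \(q\) \emph{bilinearly} to \(\cV\). It is flat, alternating, and
nondegenerate, and \((F^1\cV)^\perp=F^1\cV\).
\end{itemize}

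\section{Splittings of the Complex Variation} \label{sec-splittings}

We need two facts about splittings of \(V_\C\). The first is that they can be chosen
compatibly with the Hodge filtration.

\begin{proposition}[\cite{Del87}, 1.12 and Proposition 1.13] \label{deligne}
A polarizable complex variation of Hodge structures on a smooth connected
quasi-projective variety is isomorphic to \(\bigoplus_i A_i\otimes N_i\), where the
\(N_i\) are complex variations whose local systems are irreducible, and the \(A_i\)
are constant complex Hodge structures, that is, graded vector spaces.
\end{proposition}

Choosing a homogeneous basis of each \(A_i\) writes \(V_\C\) as a direct sum of
subvariations which are irreducible as local systems. In particular \(V_\C\) is
semisimple. If it is reducible, then there are nonzero local subsystems \(U_1,U_2\)
with
\begin{equation} \label{eq-splitting}
V_\C=U_1\oplus U_2,\qquad F^1\cV=F^1\cU_1\oplus F^1\cU_2 .
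\end{equation}

The second fact is that the summands are isotropic. It rests on two standard
theorems.
\begin{itemize}
\item \emph{The global invariant cycle theorem} \cite[Th\'eor\`eme 4.1.1]{Del71}.
For \(b\in B^\circ\), the image of \(H^k(X,\C)\to H^k(X_b,\C)\) is the subspace of
\(\pi_1(B^\circ,b)\)-invariants. As in \cite{Bak25,Var25}, we use this for compact
K\"ahler \(X\), where Deligne's proof applies equally well.
\item \emph{The Fujiki relation} \cite{Fuj87}. There are a symmetric bilinear form
\((\ ,\ )\) on \(H^2(X,\R)\) and a constant \(\kappa>0\) such that
\(\int_X\alpha^{2n}=\kappa\,(\alpha,\alpha)^n\) for all \(\alpha\).
\end{itemize}
The next lemma is Matsushita's computation \cite[Lemma 2.2]{Mat16}, in the form used
by Voisin \cite{Voi18}. We include its short proof.

\begin{lemma} \label{unique-form}
Every flat alternating bilinear form on \(V_\C\) is a multiple of \(q\).
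\end{lemma}

\begin{proof}
The form \(q\) identifies \(\bigwedge^2V_\C^\vee\) with
\(\bigwedge^2V_\C=R^2f_*\C_{X^\circ}\). By the invariant cycle theorem, it is enough
to show that \(H^2(X,\R)\to H^2(X_b,\R)\) has rank at most one. Let \(\ell\) be the
pullback of an ample class on \(B\). We show that restriction kills \(\ell^\perp\).

The class \(\ell^n\) is a positive multiple of \([X_b]\), and \((\ell,\ell)=0\)
because \(\ell^{2n}=0\). Comparing coefficients of \(t^n\) in the Fujiki relation
for \(\beta+t\ell\) gives a constant \(\kappa'\) with
\[
\int_{X_b}\beta^n=\kappa'\,(\beta,\ell)^n\qquad\text{for all }\beta\in H^2(X,\R).
\]
So if \((\alpha,\ell)=0\), then \(\int_{X_b}(\omega+t\alpha)^n\) does not depend on
\(t\). The class \(\alpha|_{X_b}\) has type \((1,1)\), since \(\sigma\) and
\(\overline\sigma\) vanish on \(X_b\). On the torus \(X_b\), the classes \(\omega\)
and \(\alpha\) thus correspond to Hermitian forms, the first positive definite. If
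\(a_1,\dots,a_n\) are the eigenvalues of the second relative to the first, then
\[
\int_{X_b}(\omega+t\alpha)^n=\prod_{j=1}^n(1+ta_j)\int_{X_b}\omega^n .
\]
Hence every \(a_j\) is zero, and \(\alpha|_{X_b}=0\).
\end{proof}

\begin{corollary} \label{isotropic}
If \(V_\C=U_1\oplus U_2\) with \(U_1,U_2\) nonzero local systems, then \(q\) vanishes
on each \(U_i\). In particular, both have rank \(n\).
\end{corollary}

\begin{proof}
Let \(p_i\) be the projection onto \(U_i\). The flat alternating form
\(q(p_iv,p_iw)\) is degenerate and is a multiple of \(q\), so it is zero. An
isotropic subspace has dimension at most \(n\), and the two ranks add up to \(2n\).
\end{proof}

\section{Review of the Donagi--Markman Cubic} \label{sec-cubic}

Given \(\xi\in T_bB^\circ\), lift it to a vector field \(\tilde\xi\) along \(X_b\)
and set
\[
\iota(\xi)=\sigma(\tilde\xi,-)|_{X_b}.
\]
This 1-form does not depend on the lift, because \(\sigma|_{X_b}=0\). It is
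holomorphic, because holomorphic lifts exist locally. It vanishes only for \(\xi=0\),
because \(T_{X_b}\) is its own \(\sigma\)-orthogonal. Comparing ranks, we obtain an
isomorphism \(\iota: T_{B^\circ}\to F^1\cV\).

\begin{definition}
The \textbf{cubic} of \(f\) is given on local sections \(u,v,w\) of \(F^1\cV\) by
\begin{equation} \label{eq-cubic}
c(u,v,w)=q\bigl(\nabla_{\iota^{-1}(u)}v,\;w\bigr).
\end{equation}
\end{definition}

Since \(q(v,w)=0\), the form \(c\) is \(\cO_{B^\circ}\)-linear in each argument.
Since \((F^1\cV)^\perp=F^1\cV\), it vanishes identically if and only if \(\nabla\)
preserves \(F^1\cV\), that is, if and only if \(f\) is isotrivial.

\begin{proposition}[\cite{DM96}] \label{symmetry}
The form \(c\) is symmetric in its three arguments.
\end{proposition}

We recall the usual proof by action coordinates; compare \cite{Fre99} and
\cite[\S 3]{BS23}.

\begin{proof}
Let \(\Delta\subseteq B^\circ\) be a polydisk with coordinate vector fields
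\(\partial_1,\dots,\partial_n\), and trivialize \(\cV|_\Delta\) by flat sections. The
manifold \(f^{-1}(\Delta)\) deformation retracts onto a fiber, where the closed form
\(\sigma\) vanishes. So \(\sigma=d\lambda\) on \(f^{-1}(\Delta)\) for a smooth
1-form \(\lambda\). This form is closed on every fiber, and therefore defines a
smooth vector-valued function \(s(b)=[\lambda|_{X_b}]\) on \(\Delta\).

We differentiate \(s\) by taking the Lie derivative of \(\lambda\) along a smooth
lift \(\tilde\partial_j\) of \(\partial_j\). By Cartan's formula, this Lie derivative
is \(\sigma(\tilde\partial_j,-)\) plus an exact form. Hence
\(\partial_js=\iota(\partial_j)\), and the coefficients of \(c\) in the frame
\(\iota(\partial_1),\dots,\iota(\partial_n)\) are
\[
c_{ijk}=q(\partial_i\partial_js,\partial_ks).
\]
These are symmetric in \(i\) and \(j\). Applying \(\partial_i\) to the identity
\(q(\partial_js,\partial_ks)=0\) gives \(c_{ijk}-c_{ikj}=0\), so they are also
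symmetric in \(j\) and \(k\).
\end{proof}

\section{Non-isotrivial Fibrations}

\begin{theorem} \label{main}
If \(f\) is not isotrivial, then the local system \(V_\C\) is irreducible.
\end{theorem}

\begin{proof}
Suppose that \(V_\C\) is reducible, and choose \(U_1,U_2\) as in
\eqref{eq-splitting}. Let \(v,w\) be local sections of the same summand
\(F^1\cU_i\). Every covariant derivative of \(v\) lies in \(\cU_i\), which is
isotropic by Corollary \ref{isotropic}. So \eqref{eq-cubic} gives \(c(u,v,w)=0\) for
all \(u\). By Proposition \ref{symmetry}, \(c\) then vanishes whenever \emph{any} two
of its arguments lie in the same summand.

Of three sections, each taken from \(F^1\cU_1\) or \(F^1\cU_2\), two lie in the same
summand. As \(F^1\cV=F^1\cU_1\oplus F^1\cU_2\), trilinearity gives \(c=0\). Thus
\(f\) is isotrivial.
\end{proof}

\begin{remark}
The argument does not ask whether \(U_1\simeq U_2\), so it excludes the complex and
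quaternionic types of \cite{Var25} together. Its linear algebra is the familiar
vanishing of the first prolongation of
\(\mathfrak{gl}_n\subseteq\mathfrak{sp}_{2n}\), the stabilizer of two transverse
Lagrangian subspaces.
\end{remark}

\section{Isotrivial Fibrations}

In this section \(f\) is isotrivial. Fix \(b\in B^\circ\), and identify local systems
with their fibers at \(b\). The Hodge decomposition \(V_\C=V^{1,0}\oplus V^{0,1}\) is
now flat. Both summands are irreducible, since \(V_\C\) is semisimple and, by
Corollary \ref{isotropic}, has no nonzero direct summand of rank less than \(n\).

The monodromy group \(G\) preserves a lattice and the Hodge metric, so it is finite.
Put \(D=\End_G(V_\Q)\). The real operator \(J\), acting by \(i\) on \(V^{1,0}\) and by
\(-i\) on \(V^{0,1}\), commutes with \(G\). It therefore lies in
\(D\otimes\R=\End_G(V_\R)\).

\begin{lemma} \label{commutant}
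If the representations \(V^{1,0}\) and \(V^{0,1}\) are not isomorphic, then \(D\) is
an imaginary quadratic field. If they are isomorphic, then \(D\simeq M_2(\Q)\).
\end{lemma}

\begin{proof}
In the first case \(\dim_\Q D=2\) by Schur's lemma, so
\(D\otimes\R=\R\oplus\R J\simeq\C\). In the second case
\(D\otimes\C\simeq M_2(\C)\), so \(D\) is either \(M_2(\Q)\) or a division algebra of
dimension four. We exclude the latter by finding a \(D\)-module whose dimension over
\(\Q\) is not divisible by four.

The algebra of holomorphic forms on \(X\) is generated by \(\sigma\)
\cite[Propositions 3 and 4]{Bea83}, so \(H^{n,0}(X)\) restricts to zero on \(X_b\).
Restriction preserves Hodge types. By the invariant cycle theorem, \(G\) must then
act nontrivially on the line \(H^{n,0}(X_b)=\det V^{1,0}\). Choose \(g\in G\) with
\(\det(g|_{V^{1,0}})\neq1\).

The eigenvalues of \(g\) on \(V^{1,0}\) are roots of unity. As \(V^{1,0}\) is
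isomorphic to its complex conjugate, the nonreal ones cancel in pairs in the
determinant. Hence \(-1\) has odd multiplicity \(m\), and
\(\ker(g+1)\subseteq V_\Q\) is a \(D\)-module of dimension \(2m\equiv2\pmod4\).
\end{proof}

\begin{theorem} \label{isotrivial}
Let \(f\) be isotrivial.
\begin{itemize}
\item[(a)] The fiber \(X_b\) is isogenous to \(E^n\) for some elliptic curve \(E\).
\item[(b)] Let \(K=\End(E)\otimes\Q\subseteq\C\). Then \(V_K=U_1\oplus U_2\), where
\(U_1,U_2\) are absolutely irreducible of rank \(n\). They are isomorphic exactly
when they are defined over \(\Q\).
\end{itemize}
\end{theorem}

\begin{proof}
In both cases of Lemma \ref{commutant}, \(D\) is a simple algebra whose simple module
\(H\) has dimension two over \(\Q\). So \(V_\Q\simeq H^{\oplus n}\) as \(D\)-modules.
The element \(J\in D\otimes\R\) is a complex structure on \(H_\R\), which makes \(H\)
the Hodge structure \(H^1(E,\Q)\) of an elliptic curve. The isomorphism
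\(V_\Q\simeq H^{\oplus n}\) commutes with \(J\), so it is an isomorphism of Hodge
structures. This proves (a). The curve \(E\) is unique up to isogeny, and \(K\) is
identified with the commutant of \(J\) in \(\End_\Q(H)\).

Suppose that \(D\) is a field. Then \(H\simeq D\) and \(D\otimes\R=\R[J]\), so
\(K\simeq D\). The two primitive idempotents of \(D\otimes K\simeq K\times K\) split
\(V_K\) into summands whose complexifications are \(V^{1,0}\) and \(V^{0,1}\). These
are irreducible, complex conjugate, and not isomorphic. In particular, neither is
defined over \(\Q\).

Suppose that \(D\simeq M_2(\Q)\). Then the matrix units give
\(V_\Q\simeq W\oplus W\) for a rational representation \(W\) of \(G\). Comparing
irreducible factors shows that \(W_\C\simeq V^{1,0}\). We take \(U_1\) and \(U_2\) to
be the two copies of \(W_K\).
\end{proof}

\begin{thebibliography}{FWZ26}

\bibitem[AV21]{AV21}
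E.~Amerik and M.~Verbitsky, \emph{Parabolic automorphisms of hyperk\"ahler
manifolds}, arXiv:2112.01951.

\bibitem[Bak25]{Bak25}
B.~Bakker, \emph{A short proof of a conjecture of Matsushita}, Adv. Math.
\textbf{482} (2025), 110554.

\bibitem[BS23]{BS23}
B.~Bakker and C.~Schnell, \emph{A Hodge-theoretic proof of Hwang's theorem on base
manifolds of Lagrangian fibrations}, arXiv:2311.08977.

\bibitem[Bea83]{Bea83}
A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern
est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[Del71]{Del71}
P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971),
5--57.

\bibitem[Del87]{Del87}
P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Discrete Groups in
Geometry and Analysis, Progr. Math. \textbf{67}, Birkh\"auser, 1987, 1--19.

\bibitem[DM96]{DM96}
R.~Donagi and E.~Markman, \emph{Cubics, integrable systems, and Calabi--Yau
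threefolds}, Israel Math. Conf. Proc. \textbf{9} (1996), 199--221.

\bibitem[Fre99]{Fre99}
D.~S.~Freed, \emph{Special K\"ahler manifolds}, Comm. Math. Phys. \textbf{203}
(1999), 31--52.

\bibitem[FWZ26]{FWZ26}
J.~Fu, S.~Wang, and Z.~Zheng, \emph{The second Betti number of hyperk\"ahler
manifolds in high dimensions}, arXiv:2612.20935.

\bibitem[Fuj87]{Fuj87}
A.~Fujiki, \emph{On the de Rham cohomology group of a compact K\"ahler symplectic
manifold}, Adv. Stud. Pure Math. \textbf{10} (1987), 105--165.

\bibitem[vGV16]{vGV16}
B.~van Geemen and C.~Voisin, \emph{On a conjecture of Matsushita}, Int. Math. Res.
Not. (2016), no.~10, 3111--3123.

\bibitem[GL14]{GL14}
D.~Greb and C.~Lehn, \emph{Base manifolds for Lagrangian fibrations on hyperk\"ahler
manifolds}, Int. Math. Res. Not. (2014), no.~19, 5483--5487.

\bibitem[HM22]{HM22}
D.~Huybrechts and M.~Mauri, \emph{Lagrangian fibrations}, Milan J. Math. \textbf{90}
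(2022), 459--483.

\bibitem[KLM25]{KLM25}
Y.-J.~Kim, R.~Laza, and O.~Martin, \emph{Isotrivial Lagrangian fibrations of compact
hyper-K\"ahler manifolds}, J. Math. Pures Appl. (2025), 103810; arXiv:2312.15147.

\bibitem[Mat99]{Mat99}
D.~Matsushita, \emph{On fibre space structures of a projective irreducible symplectic
manifold}, Topology \textbf{38} (1999), 79--83.

\bibitem[Mat16]{Mat16}
D.~Matsushita, \emph{On deformations of Lagrangian fibrations}, K3 Surfaces and Their
Moduli, Progr. Math. \textbf{315}, Birkh\"auser, 2016, 237--243.

\bibitem[OA26]{OA26}
OpenAI, \emph{Projective-space bases of Lagrangian fibrations}, preprint, September
2026, \texttt{github.com/openai/math}.

\bibitem[Var25]{Var25}
E.~Varvak, \emph{The monodromy of compact Lagrangian fibrations}, arXiv:2504.21740.

\bibitem[Voi18]{Voi18}
C.~Voisin, \emph{Torsion points of sections of Lagrangian torus fibrations and the
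Chow ring of hyper-K\"ahler manifolds}, Geometry of Moduli, Abel Symp. \textbf{14},
Springer, 2018, 295--326.

\end{thebibliography}

\end{document}
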